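\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}

\newcommand{\N}{\mathcal N}
\newcommand{\FEXP}{\mathcal F_{\mathrm{EXP}}}
\newcommand{\app}{{}^{\frown}}
\newcommand{\half}[1]{\lfloor #1/2\rfloor}

\title{A short proof that safe nested recursion captures\\ the EXPTIME functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Arai and Eguchi showed that safe nested recursion on notation defines
exactly the functions computable in exponential time. We give a short
proof, without pairing functions or simultaneous recursion. The whole
computation of a Turing machine is written, digit by digit, into one safe
argument. The converse follows by counting the nodes of a tree.
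\end{abstract}

\section*{Introduction}

A function algebra describes a complexity class by a few initial functions
and closure operations. Cobham's algebra for polynomial time \cite{cob} has
an explicit bound in its recursion scheme. Bellantoni and Cook \cite{bc}
removed the bound by dividing the arguments of a function
$f(\vec x;\vec a)$ into \emph{normal} ones $\vec x$, which may drive a
recursion, and \emph{safe} ones $\vec a$, which may receive its results.
Arai and Eguchi \cite{ae} allowed recursive calls to be nested and obtained
a class $\N$. Write $\N_{normal}$ for its members without safe arguments,
and $\FEXP$ for the functions computable deterministically in time
$2^{p(|\vec x|)}$ for some polynomial $p$. Their theorem is
\[
  f(\vec x;)\in\N_{normal}\iff f(\vec x)\in\FEXP .
\]
We prove it again, for the same class $\N$, in
Theorems~\ref{complete} and~\ref{sound}.

The difficult direction is from machines to $\N$. The proof in \cite{ae}
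keeps a configuration in five components which depend on one another. It
therefore builds pairing and unpairing functions for exponentially long
numbers, one family for each polynomial. With these and a length bound for
all of $\N$ it proves closure under simultaneous nested recursion. It then
runs the simulation and decodes the final tape.

Our observation is that this mutual dependence can be avoided. If the
configurations are written one after another, each new digit is determined
by three digits lying a fixed distance back. So a number $a$ holding the
history can extend itself, while a second number $c$ collects the output.
As $a$ does not depend on $c$, the two can be iterated by two ordinary
nested recursions. The same iteration supplies the shift needed to look
back. No tuple is ever coded, and no length bound is used.

The ingredients have precedents. The doubling equation
$f(yi;a)=f(y;f(y;a))$ and the resetting of recursion variables appear in
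\cite{ae}, and our equations (\ref{double}) generalize the definitions of
the shift and reverse functions there. The local description of a
computation is the tableau method going back to Cook \cite{cook}. Meyer and
Stockmeyer \cite{ms} used it to relate symbols an exponential distance apart
in a concatenated history. Among later works, the completeness proof of
Avanzini, Eguchi and Moser \cite{aem} relies on the theorem of \cite{ae}.
Avanzini and Eguchi \cite{ave} iterate a transition function by doubling,
for time $2^{O(n)}$. They work with term rewriting, where a configuration
can be one term taken apart by pattern matching; in $\N$ this is the
missing step. Our upper bound uses the lexicographic measure of
\cite{ae,aem}. Applied to the whole tree of calls, it bounds time and
length together, replacing two double inductions of \cite{ae}.

The class $\N$ is built on the following functions and composition scheme.
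\begin{description}
\item[Zero and projections] $O(\vec x;\vec a)=0$, and the functions
  returning one of their arguments, normal or safe.
\item[Successors and predecessor] $S_i(;a)=2a+i$ for $i=0,1$, and
  $P(;a)=\half a$.
\item[Conditional] $C(;a,b,c)$ is $b$ for even $a$ and $c$ for odd $a$.
\item[Safe composition]
  $f(\vec x;\vec a)=g(x_{i_1},\dots,x_{i_n};
  h_1(\vec x;\vec a),\dots,h_m(\vec x;\vec a))$.
\end{description}
Thus we may define functions by arbitrary terms, as long as normal
positions hold only normal variables.

\medskip\noindent\textbf{Notations.}
We write $|x|$ for the binary length of $x$, with $|0|=0$, and
$|\vec x|$ for the tuple of lengths. An empty maximum is $0$. For a binary
word $u$, possibly empty, $a\app u$ is the result of appending the bits of
$u$ to the number $a$ by $S_0$ and $S_1$.

\section{The scheme and the class $\N$}

We first recall the definitions of \cite{ae}.

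\begin{df}\normalfont
For $k$-tuples, $\vec v\prec\vec y$ means that for some $r$ with
$y_r\neq0$ we have $v_i=y_i$ for $i<r$ and $v_r=\half{y_r}$, while each
later $v_i$ is some $y_j$ or $\half{y_j}$. The \emph{type} of $\vec y$
records whether each entry is zero, nonzero and even, or odd. A
\emph{$\prec$-function} assigns to each $\vec y\neq\vec0$ a tuple
$\vec v\prec\vec y$, by a table which gives, for each type and each $i$, an
expression $y_j$ or $\half{y_j}$ for $v_i$.
\end{df}

\begin{df}\normalfont
\emph{Safe nested recursion on notation} (SNRN) defines $f$ from three
$\prec$-functions, a function $g$, and functions
$h_\tau,\vec t_\tau,\vec s_\tau$ for each type $\tau$ of a nonzero tuple.
Put $f(\vec0,\vec x;\vec a)=g(\vec x;\vec a)$. If $\vec y\neq\vec0$ has
type $\tau$, and the $\prec$-functions assign
$\vec v_1,\vec v_2,\vec v_3$ to it, put
\begin{equation}\label{snrn}
\begin{aligned}
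 f(\vec y,\vec x;\vec a)
   &=h_\tau(\vec v_1,\vec x;\vec a,f(\vec v_1,\vec x;\vec b)),\\
 \text{where}\quad\vec b
   &=\vec t_\tau(\vec v_2,\vec x;\vec a,f(\vec v_2,\vec x;\vec c)),\\
 \vec c
   &=\vec s_\tau(\vec v_3,\vec x;\vec a,f(\vec v_3,\vec x;\vec a)).
\end{aligned}
\end{equation}
The class $\N$ is generated from the initial functions by safe composition
and SNRN.
\end{df}

With one recursion variable and $\vec b=\vec c=\vec a$, this is the safe
recursion on notation of \cite{bc}. We need two elementary ways of
appending bits.

\begin{lem}\label{append}
The following functions are in $\N$.
\begin{enumerate}
\item $(;b,c)\mapsto c\app\psi(b\bmod 2^r)$, for a fixed $r$ and a fixed
  map $\psi$ from $\{0,\dots,2^r-1\}$ to binary words.
\item $E(x;a)=a\app u_{i_1}\cdots u_{i_n}$, for fixed words $u_0,u_1$,
  where $n=|x|$ and $i_1\cdots i_n$ are the bits of $x$.
\end{enumerate}
\end{lem}

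\begin{proof}
For 1, branch with $C$ on $b,Pb,\dots,P^{r-1}b$, and append the required
word to $c$ in each branch. For 2, use safe recursion: $E(0;a)=a$ and
$E(x;a)=E(\half x;a)\app u_{x\bmod2}$ for $x\neq0$.
\end{proof}

\section{Iteration of triangular maps}

Fix normal variables $\vec x=(x_1,\dots,x_m)$.

\begin{df}\normalfont
A \emph{triangular map} is a map on pairs, with parameters $\vec x$, of the
form
\[
  T(a,c)=\bigl(g(\vec x;a),\ h(\vec x;a,c)\bigr),\qquad g,h\in\N .
\]
A function $N=N(\vec x)\ge1$ is a \emph{clock} if the $N$-fold iterate
$T^N$ is triangular for every triangular $T$.
\end{df}

A clock only counts iterations. It is never substituted into a normal
position.

\begin{thm}\label{clock}
Positive constants are clocks, and so are products of clocks. For every
polynomial $p$ there is a clock $N\ge2^{p(|\vec x|)}$.
\end{thm}

\begin{proof}
By safe composition, a composite of triangular maps is triangular. This
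handles constants, and $T^{NN'}=(T^N)^{N'}$ handles products.

Choose $k\ge1$ and $e$ such that $p(|\vec x|)\le e+\sum_j|x_j|^k$. For a
nonzero tuple $\vec y=(y_0,\dots,y_k)$ whose last nonzero entry is $y_r$,
let
\[
  \vec y^{\,-}=(y_0,\dots,y_{r-1},\half{y_r},y_0,\dots,y_0).
\]
This is a $\prec$-function, since the type determines $r$. It descends
lexicographically, so it takes $\vec y$ to $\vec0$ in a finite number
$d(\vec y)$ of steps. Start from $(x,\dots,x)$ and read
$|y_1|,\dots,|y_k|$ as the digits of a counter in base $|x|+1$. Until the
counter is zero, each step keeps $y_0=x$ and lowers the counter by one.
Hence
\[
  d(x,\dots,x)\ge(|x|+1)^k-1\ge|x|^k .
\]

Given a triangular map $T$ with components $g,h$, put
$G(\vec0,\vec x;a)=g(\vec x;a)$ and $H(\vec0,\vec x;a,c)=h(\vec x;a,c)$,
and for $\vec y\neq\vec0$,
\begin{equation}\label{double}
\begin{aligned}
 G(\vec y,\vec x;a)
   &=G\bigl(\vec y^{\,-},\vec x;\ G(\vec y^{\,-},\vec x;a)\bigr),\\
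 H(\vec y,\vec x;a,c)
   &=H\bigl(\vec y^{\,-},\vec x;\ G(\vec y^{\,-},\vec x;a),\
       H(\vec y^{\,-},\vec x;a,c)\bigr).
\end{aligned}
\end{equation}
Each is an instance of (\ref{snrn}) with all $\vec v_i=\vec y^{\,-}$, with
$\vec s_\tau$ returning the safe arguments of the defined function
unchanged, and with $h_\tau$ returning its last argument. In the second
recursion, the previously defined $G$ supplies the first component of
$\vec t_\tau$. So $G,H\in\N$.

The equations say that the map $(G,H)$ at $\vec y$ is the square of the map
at $\vec y^{\,-}$. It therefore equals $T^{2^{d(\vec y)}}$. Substituting
$x_j$ for every $y_i$ shows that $2^{d(x_j,\dots,x_j)}$ is a clock. Now take
$N=2^e\prod_j2^{d(x_j,\dots,x_j)}$.
\end{proof}

\section{Every EXPTIME function is in $\N$}

\begin{thm}\label{complete}
If $f(\vec x)\in\FEXP$, then $f(\vec x;)\in\N_{normal}$.
\end{thm}

\begin{proof}
At the cost of a polynomial slowdown, we may assume that $f$ is computed by
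a machine with one work tape and a write-only output, as follows. The tape
initially holds $x_1\#\cdots x_m\#$. The head starts on the blank cell just
after this word and never moves to the right of that cell. Each step prints
at most one output bit, and the printed bits spell $f(\vec x)$, most
significant bit first. After halting, the machine keeps its configuration
and prints nothing.

The \emph{content} of a cell is its symbol, together with the state if the
head is there. Code contents by digits in base $B=2^w$, using $0$ for a
blank without the head. There are finite tables $\varphi$ and $\varepsilon$
with the following properties. If three adjacent cells contain
$\alpha,\beta,\gamma$, the middle one contains
$\varphi(\alpha,\beta,\gamma)$ one step later. If $\beta$ is the content of
the scanned cell, $\varepsilon(\beta)$ is the word printed in this step;
for contents without the head, $\varepsilon(\beta)$ is empty. Unused table
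entries are filled arbitrarily.

\medskip\noindent\emph{The history.}
By Theorem~\ref{clock} there is a clock $N$ exceeding both the running time
and the length of the input word. All nonzero contents then stay within the
$N$ cells ending at the starting cell. Let $W_t$ be the contents of these
cells at time $t$, with a $0$ added at each end. So $W_t$ has $N+2$ digits.
Write
\[
  s_0s_1s_2\cdots=W_0W_1W_2\cdots,\qquad s_{-1}=0 .
\]
Then
\begin{equation}\label{rec}
  s_{i+N+2}=\varphi(s_{i-1},s_i,s_{i+1})\qquad(i\ge0).
\end{equation}
Inside a word $W_t$ this is the defining property of $\varphi$. It also
holds at the two ends, because the outer neighbour there is $0$ both in the
sequence and on the tape.

Let $a_i$ be the number with base-$B$ digits $s_0\cdots s_{i+N+1}$. Up to
leading zeros, $a_0$ consists of the codes of the input symbols, the code
of the scanned cell, and one $0$. It is obtained from $0$ by appending
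fixed words and applying Lemma~\ref{append}.2 to each $x_j$. So $a_0$, as a
function of $\vec x$, is in $\N_{normal}$.

\medskip\noindent\emph{The simulation.}
Iterating the triangular map $(a,c)\mapsto(P(;a),c)$ with the clock $wN$
shows that $(\vec x;a)\mapsto\lfloor a/B^N\rfloor$ is in $\N$. Define
\[
  T(a,c)=\bigl(Ba+\varphi(\alpha,\beta,\gamma),\
               c\app\varepsilon(\beta)\bigr),
\]
where $\alpha\beta\gamma$ are the last three base-$B$ digits of
$\lfloor a/B^N\rfloor$, padded with leading zeros if necessary. Both
components append a word determined by $3w$ bits of
$\lfloor a/B^N\rfloor$. By Lemma~\ref{append}.1, $T$ is triangular.

For $a=a_i$ the three digits are $s_{i-1}s_is_{i+1}$. Hence (\ref{rec})
gives
\[
  T(a_i,c)=(a_{i+1},\ c\app\varepsilon(s_i)).
\]
So, starting from $(a_0,0)$, the second component collects the printed bits
in order. The machine has halted by time $N$, and $W_0,\dots,W_{N-1}$ have
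$N(N+2)\le3N^2$ digits in all. Therefore
\[
  f(\vec x)=\text{the second component of }T^{3N^2}(a_0,0).
\]
Since $3N^2$ is a clock, safe composition yields
$f(\vec x;)\in\N_{normal}$.
\end{proof}

\section{Every function in $\N$ is computable in exponential time}

Arai and Eguchi prove their upper bound for a more liberal scheme, in which
the parameters $\vec x$ may change too. There each $(\vec v_j,\vec x)$ in
(\ref{snrn}) is replaced by some
$(\vec v_j,\vec u_j)\prec(\vec y,\vec x)$ with $\vec v_j\prec\vec y$, and
all choices depend on the type of $(\vec y,\vec x)$. We cover this scheme
as well.

\begin{thm}\label{sound}
Let $f(\vec x;\vec a)$ belong to $\N$, or to its extension by the liberal
scheme, and put $n=\max|\vec x|$. For some polynomial $p$, the function $f$
is computable in time $2^{p(n)}\cdot\max(2,|\vec a|)$, and
$|f(\vec x;\vec a)|\le2^{p(n)}+\max|\vec a|$. In particular
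$\N_{normal}\subseteq\FEXP$.
\end{thm}

\begin{proof}
Fix a list $f_1,\dots,f_r=f$ in which each function is initial or is
defined from earlier ones by one scheme. Let $K$ bound their numbers of
normal arguments. Evaluate $f(\vec x;\vec a)$ by the defining equations,
computing arguments before each call. The calls form a tree: the children
of a call are the calls made by its defining equation. Their number is at
most a constant $b\ge2$.

Each normal argument of a child is a normal argument of its parent,
possibly halved. So all normal arguments in the tree have length at most
$n$. Label a call $f_i(\vec z;\vec c)$ by the tuple $(i,|\vec z|)$. From
parent to child the label decreases lexicographically: either $i$ drops, or
the call is recursive and $\vec z$ descends along $\prec$. There are at
most $D=r(n+1)^K$ labels. Hence a branch has at most $D$ nodes, and the tree
has at most $Z=b^D$ nodes.

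Every number in the evaluation is an input, is $0$, or comes from an
earlier number by copying, halving, or a call of $S_0$ or $S_1$. Only the
last operation increases length, by at most one bit, and it occurs at most
$Z$ times. So all numbers have length at most $L=n+\max|\vec a|+Z$.

A multitape Turing machine can keep the pending calls on a stack. Each call
stores a bounded number of arguments and results, and costs $O(L)$ steps
apart from the work of its children. The total time is $O(ZL)$. Both bounds
follow, since $Z=2^{O((n+1)^K)}$.
\end{proof}

\begin{rem}\normalfont
The time bound in \cite[Theorem 4.4]{ae} has the exponent
$c\,(\sum_{i=1}^k(n+1)^{d-i}|x_i|+1)$ for constants $c,d$, where
$\vec x=(x_1,\dots,x_k)$. For $d\ge k$ this is at least
$c\,(n^{d-k+1}+1)$, so Theorem~\ref{sound} gives that bound too.

The tree argument allows any fixed number of nested calls. It also allows
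simultaneous recursion, if the functions defined together share the index
$i$ in their labels. By Theorem~\ref{complete}, these extensions add no
functions to $\N_{normal}$. Thus the closure under simultaneous nested
recursion \cite[Theorem 2.1]{ae}, on which the original proof rests, is now
a consequence of the characterization.
\end{rem}

\end{document}
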